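\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\tC}{{\underline{\mathscr{C}}}}
\newcommand{\FI}{{\mathscr{FI}}}
\newcommand{\OI}{{\mathscr{OI}}}
\DeclareMathOperator{\gd}{gd}

\title[A short proof of the inductive machinery]{A short proof of the inductive machinery for categories with shift functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Noetherianity theorem and the inductive machinery of Gan and Li for representations of a category with a generic shift functor. Each theorem is proved by examining one extremal counterexample, and the only homological tool is the snake lemma. The proof shows that the finite presentation hypothesis in both theorems is always satisfied. It also applies to inductive functors of arbitrary multiplicity, which answers a question of Gan and Li.
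\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Church, Ellenberg, Farb, and Nagpal \cite[Theorem A]{CEFN} used the shift functor to show that finitely generated $\FI$-modules over a Noetherian ring are Noetherian. Li \cite{Li} later gave two homological proofs for $\FI_G$, and Sam and Snowden \cite{SS} treated $\FI$, $\OI$ and many other combinatorial categories by Gr\"obner methods. In \cite{GL1}, Gan and Li extracted from the shift functor arguments the notion of a \emph{generic shift functor}. They proved a Noetherianity criterion for categories with such a functor, and an induction principle which reduces a statement about all finitely generated modules to three formal conditions. Their sequel \cite{GL2} extends the induction principle to more general functors, but takes Noetherianity as a hypothesis.

The proof in \cite{GL1} has two substantial parts. The first compares the homological degrees of a module with those of its shift and its derivative, using long exact sequences of Tor groups and specially chosen projective resolutions. The second constructs a chain of iterated kernels, studies its union, proves that the chain stabilizes, and then descends along it. In this paper we show that both parts can be dispensed with. What remains is one elementary lemma on generating degrees and a short argument for each theorem. No result of the papers above is used in our proofs.

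\subsection{Notation and terminologies}

We fix a commutative Noetherian ring $k$. As in \cite{GL1}, $\tC$ denotes a $k$-linear category with objects $0, 1, 2, \ldots$ in which each $\tC(r,s)$ is a finitely generated $k$-module, equal to zero when $r>s$. A \emph{$\tC$-module} is a $k$-linear functor $V$ from $\tC$ to $k$-modules, and $V_n$ is its value at $n$. Put $M(s) = \tC(s,-)$. We call $V$
\begin{itemize}
\item \emph{locally finite} if each $V_n$ is a finitely generated $k$-module;
\item \emph{finitely generated} if it is a quotient of a finite direct sum of modules $M(s)$, and \emph{finitely presented} if the kernel can be taken to be finitely generated too;
\item \emph{Noetherian} if all its submodules are finitely generated, or equivalently, if every nonempty set of submodules has a maximal element;
\item \emph{generated in degrees $\leqslant d$} if no proper submodule contains $V_n$ for all $n \leqslant d$.
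\end{itemize}
The \emph{generating degree} $\gd(V)$ is the least $d \geqslant -1$ for which the last condition holds, or $\infty$ if there is none. Thus $\gd(V) = -1$ means that $V = 0$.

A module $V$ is finitely generated exactly when it is locally finite and $\gd(V) < \infty$: to generate it, take $k$-module generators of the $V_n$ with $n \leqslant \gd(V)$. Quotients and extensions of finitely generated modules are finitely generated. Since $k$ is Noetherian, submodules of locally finite modules are locally finite.

\subsection{Generic shift functor}

Let $\iota: \tC \to \tC$ be a faithful $k$-linear functor with $\iota(s) = s+1$ for all $s$. The associated \emph{shift functor} is $SV = V \circ \iota$. It is exact, and $(SV)_n = V_{n+1}$.

\begin{definition}[{\cite[Definition 1.2]{GL1}}] \label{generic}
The functor $S$ is \emph{generic} if it comes with a natural transformation $\mu: \mathrm{Id} \to S$ such that each $\mu_{M(s)}$ is injective and has cokernel generated in degrees $\leqslant s-1$.
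\end{definition}

In this situation we put $KV = \ker \mu_V$ and $DV = \operatorname{coker} \mu_V$, so that there is an exact sequence
\begin{equation} \label{key}
0 \to V/KV \to SV \to DV \to 0.
\end{equation}

\subsection{The inductive machinery}

For a property (P) of $\tC$-modules, Gan and Li consider the following conditions, in which $V$, $V'$, $V''$ range over finitely generated modules.
\begin{itemize}
\item[{\bf (C1):}] If $SV$ has (P), then $V$ has (P).
\item[{\bf (C2):}] If $DV$ has (P) and $KV = 0$, then $V$ has (P).
\item[{\bf (C3):}] If $0 \to V' \to V \to V'' \to 0$ is exact and $V'$, $V''$ have (P), then $V$ has (P).
\end{itemize}
In their terminology, (C1) says that (P) is $S$-dominant and (C2) that it is $D$-predominant.

\subsection{Main results}

The first theorem is a stronger form of \cite[Theorem 1.5]{GL1}, which states that its two conclusions are equivalent to each other.

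\begin{theorem}[Noetherianity] \label{noetherianity}
If $\tC$ has a generic shift functor $S$, then every finitely generated $\tC$-module is Noetherian, and $SM(s)$ is finitely presented for every $s \geqslant 0$.
\end{theorem}

The second is \cite[Theorem 1.8]{GL1}, without the hypothesis that the modules $SM(s)$ be finitely presented.

\begin{theorem}[Inductive machinery] \label{main theorem}
Let $\tC$ have a generic shift functor, and let (P) be a property of $\tC$-modules which holds for the zero module. Then (P) holds for all finitely generated $\tC$-modules if and only if it satisfies (C1), (C2), and (C3).
\end{theorem}

Both proofs are inductions on the generating degree. For Theorem \ref{noetherianity} we take a submodule $W \subseteq V$ which is maximal among those that are not finitely generated. For Theorem \ref{main theorem} we take a submodule $U \subseteq V$ which is maximal among those for which $V/U$ fails (P). In each case, maximality gives exactly the information about the functor $K$ that the proof needs.

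\subsection{Applications}

By Theorem \ref{noetherianity}, the finite presentation hypothesis may also be deleted from the polynomial growth theorem \cite[Corollary 1.13]{GL1}. Moreover, Question I of \cite{GL2} asks whether an inductive functor of multiplicity greater than one forces a category to be locally Noetherian. In Section \ref{multiplicity} we show that it does, by the same proof.

\section{Preliminaries}

In this section and the next, $S$ is a generic shift functor. Let $W$ be a submodule of a $\tC$-module $V$. Since $S$ is exact, $\mu$ maps the short exact sequence $0 \to W \to V \to V/W \to 0$ to its shift, and the snake lemma gives an exact sequence
\begin{equation} \label{snake}
K(V/W) \to DW \to DV \to D(V/W) \to 0.
\end{equation}
In particular $D$ preserves surjections. It also commutes with finite direct sums.

\begin{lemma} \label{degree}
Let $V$ be a locally finite $\tC$-module.
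\begin{enumerate}
\item For $d \geqslant 0$, one has $\gd(V) \leqslant d$ if and only if $\gd(DV) \leqslant d-1$.
\item $V$ is finitely generated if and only if $DV$ is, and in that case $SV$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $\gd(V) \leqslant d$, then $V$ is a quotient of a finite direct sum of modules $M(s)$ with $s \leqslant d$. So $DV$ is a quotient of the direct sum of the corresponding $DM(s)$, and $\gd(DV) \leqslant d-1$ by Definition \ref{generic}.

Conversely, suppose that $\gd(DV) \leqslant d-1$, and let $Q$ be the quotient of $V$ by the submodule generated by $V_0, \ldots, V_d$. Then $DQ$ is generated in degrees $\leqslant d-1$, being a quotient of $DV$. It also vanishes in those degrees, because $(DQ)_n$ is a quotient of $Q_{n+1}$. Hence $DQ = 0$, which says that $\mu_Q$ maps $Q_n$ onto $Q_{n+1}$ for every $n$. As $Q_0 = 0$, we get $Q = 0$.

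(2): The module $DV$ is locally finite, so the equivalence follows from (1). The last claim follows from \eqref{key}.
\end{proof}

\begin{remark}
This lemma is known; see \cite[Proposition 2.4]{LY}, \cite[Lemma 1.5]{Li}, and \cite[Lemma 2.2]{GL1}. The proof above is a variant of the one in \cite{Li}.
\end{remark}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{noetherianity}]
Let $V$ be finitely generated. We induct on $\gd(V)$, the case $V = 0$ being trivial. For $V \neq 0$, Lemma \ref{degree} and the induction hypothesis show that $DV$ is Noetherian.

Suppose that some submodule of $V$ is not finitely generated. The union of a nonempty chain of such submodules is again not finitely generated, since a finite generating set would lie in one member of the chain. By Zorn's lemma there is a maximal such submodule $W$. Every submodule of $V$ strictly containing $W$ is finitely generated, so $V/W$ is Noetherian, and so is its submodule $K(V/W)$. Thus both outer terms of the exact sequence
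\begin{equation*}
K(V/W) \to DW \to DV
\end{equation*}
are Noetherian, and $DW$ is finitely generated. Since $W$ is locally finite, Lemma \ref{degree} shows that $W$ is finitely generated, a contradiction.

Finally, $SM(s)$ is finitely generated by Lemma \ref{degree}, and hence finitely presented by what we have just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
If all finitely generated modules have (P), the three conditions hold trivially. Assume conversely that they hold. Taking $V'' = 0$ in (C3) shows that, for finitely generated modules, (P) depends only on the isomorphism class.

Suppose that some finitely generated module fails (P), and choose one, $V$, with $\gd(V)$ minimal. By Theorem \ref{noetherianity}, there is a submodule $U \subseteq V$ which is maximal such that $Q = V/U$ fails (P). Then $Q \neq 0$, and the quotient of $Q$ by any nonzero submodule has (P). By Lemma \ref{degree}, the modules $SQ$ and $DQ$ are finitely generated and $\gd(DQ) < \gd(Q) \leqslant \gd(V)$. So $DQ$ has (P).

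If $KQ = 0$, then $Q$ has (P) by (C2). If $KQ \neq 0$, then both outer terms of
\begin{equation*}
0 \to Q/KQ \to SQ \to DQ \to 0
\end{equation*}
have (P), so $SQ$ has (P) by (C3), and $Q$ has (P) by (C1). Either case contradicts the choice of $Q$.
\end{proof}

\begin{remark}
We have not used that $\iota$ is faithful, that $\mu_{M(s)}$ is injective, or that $\tC(r,s) = 0$ for $r > s$. Both theorems hold without these assumptions.
\end{remark}

\begin{remark}
The ingredients of these proofs have earlier sources. The choice of a maximal non-finitely generated ideal goes back to Cohen \cite{Co}. Its combination with the snake lemma is modelled on a known proof of the lemma of Artin, Tate, and Van den Bergh \cite[Lemma 8.2]{ATV}, by which a graded algebra is Noetherian if its quotient by a homogeneous normal element of positive degree is. Here $\mu$ plays the part of the normal element. A version of that lemma for $\mathbb{Z}$-algebras, with a different proof, is \cite[Proposition 2.6]{CN}.

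The closest argument in representation stability is Li's first proof for $\FI_G$ \cite[Section 2]{Li}, which also applies \eqref{snake} and Lemma \ref{degree} to a submodule $W$. There $K(V/W)$ is controlled by a separate induction, which shows that it vanishes in large degrees. Such vanishing already fails for $\OI$ \cite[Remark 3.6]{GL1}. Choosing $W$ maximal makes that step unnecessary.

In the proof of Theorem \ref{main theorem}, the way (C1), (C2), and (C3) are applied is that of Steps 1 and 4 in \cite[Section 1.4]{GL1}. Ordinary Noetherian induction replaces the chain of kernels used there.
\end{remark}

\section{Inductive functors of higher multiplicity} \label{multiplicity}

Let $\C$ be a small category with finite morphism sets, in which each object has a rank in $\{0, 1, 2, \ldots\}$ and there are finitely many objects of each rank. This includes the graded categories of \cite{GL2}. A $\C$-module is a functor from $\C$ to $k$-modules. We put $M(x) = k\C(x,-)$ and measure generating degrees by rank. As before, a module is finitely generated exactly when it is locally finite and has finite generating degree.

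\begin{definition}[{\cite[Section 1.3]{GL2}}]
An \emph{inductive functor of multiplicity $m$} is an exact endofunctor $F$ of the category of $\C$-modules, with a natural transformation $\theta: \mathrm{Id}^{\oplus m} \to F$, such that:
\begin{itemize}
\item each $FM(x)$ is finitely generated, and each $\theta_{M(x)}$ is injective;
\item $\gd(DV) = \gd(V) - 1$ for every nonzero module $V$, where $DV = \operatorname{coker} \theta_V$.
\end{itemize}
\end{definition}

The following theorem answers \cite[Question I]{GL2} affirmatively. (The case $m=1$ is attributed there to \cite{GL1}, where it is stated with the finite presentation hypothesis.)

\begin{theorem} \label{higher}
If $\C$ has an inductive functor of some multiplicity $m \geqslant 1$, then every finitely generated $\C$-module is Noetherian.
\end{theorem}

\begin{proof}
We induct on $\gd(V)$. Let $V \neq 0$ be finitely generated. Since $F$ is exact and each $FM(x)$ is finitely generated, $FV$ and its quotient $DV$ are finitely generated. As $\gd(DV) < \gd(V)$, the module $DV$ is Noetherian.

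If $V$ is not Noetherian, choose as before a maximal non-finitely generated submodule $W$. Then $V/W$ is Noetherian, and hence so is $\ker \theta_{V/W} \subseteq (V/W)^{\oplus m}$. The snake lemma gives an exact sequence
\begin{equation*}
\ker \theta_{V/W} \to DW \to DV,
\end{equation*}
so $DW$ is finitely generated and $\gd(W) = \gd(DW) + 1 < \infty$. Being locally finite, $W$ is finitely generated, a contradiction.
\end{proof}

\begin{remark}
The assumption of local Noetherianity can therefore be removed from \cite[Theorems 1.1 and 1.2]{GL2}. Inductive functors for $\FI_m$, $\OI_m$, $\FI^m$, and $\OI^m$ are constructed in \cite[Section 5]{GL2}, so Theorem \ref{higher} covers these categories. Their local Noetherianity was already known by the Gr\"obner methods of \cite{SS}.
\end{remark}

\end{document}
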